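\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\setC}{\mathbb{C}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Irreducible modules with finite dimensional weight spaces
over algebras with finitely many roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
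\maketitle

\begin{abstract}
We extend the Fernando--Mathieu theory of simple modules with finite
dimensional weight spaces to algebras whose generators have finitely
many weights and commute up to scalars and lower terms. Every such
module is induced from a torsion free one. The torsion free modules with
a given annihilator are twists of a single Ore localization, and we
parametrize them by the complement of a union of hypersurfaces in an
algebraic group. For quantum supergroups, doubles of Nichols algebras
with finite root system, derived quantum affine algebras and quantized
conical symplectic singularities, this reduces the classification to
highest weight modules. Finally we find the quantum supergroups that
have torsion free modules. In contrast to the classical case they
include $F(4)$ and every $\osp(2m+1|2r)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a simple complex Lie algebra. The simple $\g$-modules with
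finite dimensional weight spaces are found in three steps.
Fernando~\cite{Fe} shows that each of them is parabolically induced from
a torsion free (or cuspidal) module. Mathieu~\cite{Ma} shows that each
torsion free module is a twisted localization of a highest weight module
with bounded multiplicities, and he determines the twists that are
simple. The third step, also in~\cite{Ma}, is to list the highest
weights that occur.

For classical Lie superalgebras the first two steps are due to Dimitrov,
Mathieu and Penkov~\cite{DMP} and to Grantcharov~\cite{Gr}.
Pedersen~\cite{Pe} carries them out for $U_q(\g)$ when $q$ is not a root
of unity and $\g$ is not of type $G_2$, and he does the third step in
types $A$ and $C$ for transcendental $q$. Futorny and Liu~\cite{FL} have
since shown that torsion free $U_q(\g)$-modules exist in type $B$ too.
(The rank $2$ calculation in~\cite{Pe} misses the weights with
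$\lambda(K_\alpha)\in\pm\sqrt{-1}\,q^{\setZ}$ for $\alpha$ short. We do
not use that calculation.) Musson and Van den Bergh~\cite{MV} have a
general theory for algebras whose weight spaces are cyclic over a Cartan
subalgebra. There the simple modules have multiplicities at most one.

The method of Fernando and Mathieu rests on root vectors with locally
nilpotent adjoint action. These supply the injective operators, the Ore
sets and the twists. Many algebras, for instance most quantized
symplectic singularities, come with no such elements. In this paper we
show that they are not needed. The leading terms of a simple module
single out generators that act injectively. If the multiplicities are
bounded, these generators turn out to have locally finite adjoint action
\emph{modulo the annihilator of the module}. This lets us do the first
two steps for a large class of algebras at once. We do not do the third
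step, which depends on the algebra.

Twisted localization, coherent families and the use of traces are
Mathieu's ideas, and multiplicative twists come from~\cite{Pe}. Standard
monomials are used as in~\cite{KW}. The triangulation in
Section~\ref{sec:ore} is modelled on the one attached to a toric
ideal~\cite[Chapter~8]{St}, and the shape of the hypersurfaces in
Section~\ref{sec:fam} is an analog of the Ore--Sato theorem on
hypergeometric terms~\cite{Sa}.

\subsection{Main results}

Let $A$ be an algebra graded by a lattice of rank $n$, with finitely
many roots in the sense of Definition~\ref{def:A}. It may have
infinitely many generators and need not be noetherian. We prove the
following.
\begin{enumerate}
\item Every simple weight module is parabolically induced from a torsion
free module, and torsion free modules have periodic multiplicities
(Theorem~\ref{thm:red}).
\item Let $N$ be an admissible module, for instance a torsion free one,
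and let $J$ be its annihilator. Then $N$ has twisted localizations
$\E(g)$, indexed by a commutative algebraic group $G\supset\setZ^n$
(Section~\ref{sec:ore}). The module $\E(g)$ is simple exactly when $g$
avoids the $\setZ^n$-translates of finitely many hypersurfaces, each
invariant under a sublattice of rank $n-1$ (Theorem~\ref{thm:sing}).
These $g$, modulo an explicit subgroup, classify all torsion free
modules with annihilator $J$ (Theorem~\ref{thm:class}).
\item Suppose $A$ has enough classical or quantum
$\mathfrak{sl}_2$-triples, or quantizes a cone with finitely many
symplectic leaves and has an inner grading. Then $N$ can always be
chosen to be a highest weight module. Every simple weight module has the
annihilator of a simple highest weight module, and its character is
computed from the character of that module (Theorem~\ref{thm:hw}).
\end{enumerate}
In Section~\ref{sec:ex} we check the hypotheses for the algebras named
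in the abstract. In Section~\ref{sec:super} we determine the quantum
supergroups with torsion free modules for transcendental $q$, see
Theorem~\ref{thm:super}.

\subsection{Notation}

The ground field is $\setC$ and $\setN=\{0,1,\dots\}$. We fix a free
abelian group $Q$ of rank $n$ and set $Q_\setR=Q\otimes\setR$. Let
$A=\bigoplus_{\gamma\in Q}A_\gamma$ be a graded algebra with a countable
family of generators $x_i\in A_{\beta_i}$, $i\in I$. The nonzero
$\beta_i$ are called \emph{roots}.

Let $\Lambda=\setN^{(I)}$ be the free commutative monoid on
$\epsilon_i$, $i\in I$, and define $\wt:\Lambda\to Q$ by
$\wt\epsilon_i=\beta_i$. The \emph{exponent} of a word
$x_{i_1}\cdots x_{i_m}$ is $\epsilon_{i_1}+\dots+\epsilon_{i_m}$. We fix
a well-order $\preceq$ on $\Lambda$ that is compatible with addition. It
extends to a total order on $\setQ^{(I)}$. We write $A_{\preceq a}$
(resp.\ $A_{\prec a}$) for the span of the words with exponent
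$\preceq a$ (resp.\ $\prec a$).

\subsection{Basic definitions}

\begin{defn}\label{def:A}
We call $A$ an \emph{algebra with finitely many roots} if the set
$\{\beta_i\mid i\in I\}$ is finite and there are elements $q_{ij}$ of a
finitely generated subgroup $\Gamma\subset\setC^*$ such that
\begin{equation}\label{eq:pbw}
x_ix_j-q_{ij}x_jx_i\in A_{\prec\epsilon_i+\epsilon_j}
\qquad\text{for all }i,j\in I.
\end{equation}
A generator $x_i$ has \emph{finite height} if
$x_i^m\in A_{\prec m\epsilon_i}$ for some $m$.
\end{defn}

From now on $A$ is such an algebra. No linear independence of monomials
is assumed. For each $a\in\Lambda$ choose a word $x^a$ with exponent
$a$. By~\eqref{eq:pbw} two words with exponent $a$ agree up to a factor
in $\Gamma$, modulo words of the same weight and smaller exponent. Hence
the $x^b$ with $b\preceq a$ span $A_{\preceq a}$, and we are free to
choose the order of the letters in these words.

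\begin{defn}
A \emph{weight module} is a $Q$-graded $A$-module with finite
dimensional components. Submodules and homomorphisms are graded. For a
simple weight module $M$ let $C(M)\subset Q_\setR$ be the convex cone
generated by those $\gamma\in Q$ such that, for some $\mu$,
$M_{\mu+k\gamma}\neq0$ for infinitely many $k\in\setN$. The simple
module $M$ is called
\begin{itemize}
\item \emph{torsion free} if $C(M)=Q_\setR$,
\item a \emph{highest weight module} if $C(M)$ contains no line,
\item \emph{admissible} if $C(M)$ spans $Q_\setR$ and the multiplicities
$\dim M_\mu$ are bounded.
\end{itemize}
\end{defn}

When the grading comes from a Cartan subalgebra, as for $U_q(\g)$, the
simple weight modules up to a shift of the grading are the simple
modules with finite dimensional weight spaces in the usual sense.

Let $M$ be a simple weight module and $M_\mu\neq0$. We use three
standard facts. First, $M_\mu$ is a simple $A_0$-module and $M$ is the
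unique simple quotient of $A\otimes_{A_0}M_\mu$. Second,
$A_{\nu-\mu}\to\Hom(M_\mu,M_\nu)$ is onto, by Burnside's theorem. Third,
a graded ideal $J$ with $J_0M_\mu=0$ annihilates $M$, because
$(JM)_\mu=J_0M_\mu$.

\begin{defn}
For $\ell\in\Hom(Q,\setZ)$ write $A_{\ell=0}$, $A_{\ell>0}$ etc.\ for
the sum of the corresponding $A_\gamma$, and set
$A^\ell=A_{\ell=0}/(A_{\ell=0}\cap AA_{\ell>0})$. Let $Q_\ell$ be the
intersection of $Q$ with the real span of the roots in $\ker\ell$.
\end{defn}

Writing the letters with $\ell(\beta_i)>0$ last, we see that $A^\ell$ is
generated by the $x_i$ with $\ell(\beta_i)=0$, and that it is a
$Q_\ell$-graded algebra with finitely many roots. If $N$ is a simple
weight $A^\ell$-module, then $A\otimes_{A_{\ell\geq0}}N$ has a unique
simple graded quotient $L_\ell(N)$. Its weights satisfy $\ell\leq0$ and
its part with $\ell=0$ is $N$. It has finite multiplicities if $I$ is
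finite. For infinite $I$ see Proposition~\ref{prop:char}.

\section{Reductions}

Let $M$ be a simple weight module and fix a homogeneous $v\neq0$ in $M$.
Call $a\in\Lambda$ \emph{standard} (for $v$) if
$x^av\notin A_{\prec a}v$. The vectors $x^bv$ with $b\preceq a$ standard
form a basis of $A_{\preceq a}v$. If $a+b$ is standard, so is $a$. Only
finitely many $\epsilon_i$ are standard, because the vectors $x_iv$ lie
in finitely many weight spaces. So the standard exponents form the
complement of a monomial ideal in finitely many variables. Such a set is
a finite disjoint union of sets $a+\setN^\tau$ with $\tau\subset I$. We
fix such a decomposition and call its members \emph{pieces}.

A subset $\tau\subset I$ is a \emph{face} of $M$ if all of $\setN^\tau$
is standard. The sets $\tau$ occurring in the pieces are faces. We call
$i$, and also $x_i$, a \emph{vertex} if $\{i\}$ is a face. Let $C_\tau$
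be the cone and $Q_\tau$ the group generated by the $\beta_i$,
$i\in\tau$.

\begin{lemma}\label{lem:inj}
Every vertex acts injectively on $M$.
\end{lemma}
\begin{proof}
Let $y=x_i$ be a vertex, $c=\epsilon_i$ and $W_m=A_{\prec mc}v$, so that
$y^mv\notin W_m$ for all $m$. Suppose $yv'=0$ for a homogeneous
$v'\neq0$. Since $M=Av'$, there is a least $a_m\in\Lambda$ with
$y^mv\in W_m+A_{\preceq a_m}v'$. By minimality $a_m$ is standard for
$v'$ and
\begin{equation}\label{eq:am}
x^{a_m}v'\in A_{\preceq mc}v+A_{\prec a_m}v'.
\end{equation}
Moving $y$ to the right gives $yA_{\preceq a}v'\subset A_{\prec a+c}v'$.
Hence $a_{m+1}\prec a_m+c$. The $a_m$ involve finitely many variables,
so by Dickson's lemma there are $m<m'$ with $e=a_{m'}-a_m\in\Lambda$.
Then $mc+e\prec m'c$. Multiplying~\eqref{eq:am} by $x^e$ we get
$x^{a_{m'}}v'\in W_{m'}+A_{\prec a_{m'}}v'$. This contradicts the
minimality of $a_{m'}$.
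\end{proof}

\begin{prop}\label{prop:cone}
The cone $C(M)$ is generated by the weights of the vertices, and it is
the union of the $C_\tau$ over all faces $\tau$. Let $L$ be the largest
linear subspace of $C(M)$. The vertices with weight in $L$ act
bijectively on $M$, and their weights generate a subgroup of finite
index in $Q\cap L$.
\end{prop}
\begin{proof}
If $M_{\mu+k\gamma}\neq0$ for infinitely many $k\in\setN$, then one piece
$a+\setN^\tau$ accounts for infinitely many of these $k$, so
$\gamma\in C_\tau$. By Lemma~\ref{lem:inj} every sum $\gamma$ of weights
of vertices has this property. This proves the first claim. The weights
of vertices that lie in $L$ generate $L$ as a cone. So there is a word
of weight zero in these vertices that contains each of them. It is
injective, hence bijective, on every weight space. Therefore each of its
letters is bijective.
\end{proof}

\begin{thm}\label{thm:red}
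Every simple weight module is, up to a shift, of the form $L_\ell(N)$
with $N$ a torsion free $A^\ell$-module. The multiplicities of a torsion
free module are invariant under a subgroup of finite index of the
grading lattice. In particular torsion free modules are admissible.
\end{thm}
\begin{proof}
Let $M$ and $L$ be as above. Choose $\ell$ zero on $L$, nonzero on the
roots outside $L$, and negative on the weights of vertices outside $L$.
Then $Q_\ell=Q\cap L$, and the decomposition into pieces shows that
$\ell$ attains a maximum on the weights of $M$. Let $N$ be the sum of
the weight spaces where it does. Then $A_{\ell>0}N=0$, and
$A_{\ell=0}m=N$ for every homogeneous $m\neq0$ in $N$. So after a shift
$N$ is a simple weight $A^\ell$-module and $M=L_\ell(N)$. The vertices
with weight in $L$ act bijectively on $N$, so $N$ is torsion free. The
other claims follow from Proposition~\ref{prop:cone}.
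\end{proof}

For $L=0$ the proof shows that a highest weight module is induced from a
finite dimensional module over a Cartan subquotient $A^\ell$, as the
name suggests.

\begin{lemma}\label{lem:ind}
Let $N$ be a simple weight $A^\ell$-module and $Y=L_\ell(N)$.
\begin{enumerate}
\item The annihilator of $Y$ depends only on the annihilator of $N$.
\item If $Y$ is a weight module and $N$ has bounded multiplicities, then
$Y$ has bounded multiplicities on each coset of $Q_\ell$.
\item If $Y$ is a weight module and $N$ is a highest weight module, then
so is $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
A graded ideal $J$ annihilates $Y$ if and only if $J_0N=0$. This gives
the first claim. For the second take $v\in N$ and write the letters with
$\ell<0$ first. The standard exponents involve finitely many letters,
and none with $\ell>0$. So the part of $Y$ with a given value of $\ell$
is a sum of finitely many spaces $x^aN$. For the third, a vertex of $Y$
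whose weight lies on a line in $C(Y)$ has $\ell(\beta_i)=0$ and acts
injectively on $N$. So the largest subspace of $C(Y)$ lies in $C(N)$.
\end{proof}

\section{Ore localization and twists}\label{sec:ore}

In this section and the next, $N$ is an admissible module with
annihilator $J$, and $\bar A=A/J$. To simplify notation we let the fixed
vector $v$ have weight zero.

The weights of the vertices in a face are linearly independent. Indeed,
if $a\neq b$ in $\setN^\tau$ had the same weight, the exponents
$ja+(k-j)b$ would give a multiplicity greater than $k$ for every $k$. A
face with $n$ elements is called a \emph{facet}. Since $C(N)$ is convex
with nonempty interior, it is the union of the cones of the facets. For
a facet $\tau$ let $\pi_\tau:Q\otimes\setQ\to\setQ^{(I)}$ be the linear
map with $\pi_\tau(\beta_i)=\epsilon_i$ for $i\in\tau$.

\begin{lemma}\label{lem:overlap}
The cones of different facets have disjoint interiors.
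\end{lemma}
\begin{proof}
Suppose not. Choose $\xi$ in two of these cones such that $\xi$ lies in
$Q_\tau$ for every facet $\tau$, and in no proper subspace spanned by
roots. For large $k$ there is one standard exponent of weight $k\xi$ in
each piece $a+\setN^\tau$ such that $\tau$ is a facet, $\xi\in C_\tau$
and $\wt a\in Q_\tau$, and there are no others. So these exponents are
$a_j+kc_j$, $j=1,\dots,d$, with $a_j\in\setQ^{(I)}$ and $c_j$ of the
form $\pi_\tau(\xi)$. Every facet $\tau$ with $\xi\in C_\tau$ occurs,
because $k\pi_\tau(\xi)$ is standard. Hence the $c_j$ are not all equal.

Let $c$ be the least $c_j$. By Lemma~\ref{lem:inj} the map
$x^c:N_{k\xi}\to N_{(k+1)\xi}$ is injective, hence bijective. A nonzero
term in its determinant gives a permutation $w$ with
$a_{w(j)}+(k+1)c_{w(j)}\preceq a_j+kc_j+c$ for all $j$. Summing over $j$
gives $\sum c_j\preceq dc$, a contradiction.
\end{proof}

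Fix a facet and number it $\sigma=\{1,\dots,n\}$. For $a\in\Lambda$ set
\[ \delta(a)=a-\pi_\sigma(\wt a). \]
Call $x_i$ \emph{negative} if $\delta(\epsilon_i)\prec0$. For $\mu\in Q$
let $d_\mu$ be the number of pieces $a+\setN^\sigma$ with
$\wt a\in\mu+Q_\sigma$. A \emph{sector} is a set
$Q\cap(\omega+C_\sigma)$ with $\omega\in Q$. For a sector $\Omega$ let
$N_\Omega=\bigoplus_{\mu\in\Omega}N_\mu$.

\begin{lemma}\label{lem:sector}
We have $\dim N_\mu\leq d_\mu$ for all $\mu$. There are a sector
$\Omega$ and $D\in\setN$ such that for $\mu\in\Omega$:
\begin{enumerate}
\item $\dim N_\mu=d_\mu$, so $x_i:N_\mu\to N_{\mu+\beta_i}$ is bijective
for $i\in\sigma$.
\item For $i\neq j$ in $\sigma$ and $k\in\setN$, the operator
$q_{ji}^{-k}x_j^{-1}x_i^{-k}x_jx_i^k$ on $N_\mu$ is unipotent.
\item Every product of $D$ negative generators annihilates $N_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\xi\in Q_\sigma\cap C_\sigma$ in no proper subspace spanned by
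roots. By Lemma~\ref{lem:overlap}, only the pieces $a+\setN^\sigma$
contribute to $N_{\mu+k\xi}$ for large $k$. So
$\dim N_\mu\leq\dim N_{\mu+k\xi}=d_\mu$ by Lemma~\ref{lem:inj}.

Let $\Omega_0$ be a sector contained in $\wt a+C_\sigma$ for each piece
$a+\setN^\sigma$. For $\mu\in\Omega_0$ these pieces give $d_\mu$
standard exponents of weight $\mu$, hence all of them. This proves the
first statement.

The function $\delta$ is constant on each of these pieces, so it takes a
finite number $D$ of values on them. On exponents of a given weight it
is strictly increasing. Order the standard basis of each $N_\mu$,
$\mu\in\Omega_0$, by $\delta$. Between such weight spaces a word with
exponent $b$ raises $\delta$ by at most $\delta(b)$. So for
$i,j\in\sigma$ the matrix of $x_i$ is triangular and that of
$x_jx_i-q_{ji}x_ix_j$ is strictly triangular. This gives the second
statement. A negative generator strictly lowers $\delta$. So the third
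holds on any sector $\Omega$ such that adding at most $D$ roots to a
point of $\Omega$ gives a point of $\Omega_0$.
\end{proof}

The rest of the paper depends on the following proposition.

\begin{prop}\label{prop:ore}
\begin{enumerate}
\item Negative generators are nilpotent in $\bar A$.
\item The monoid $S$ generated by $x_1,\dots,x_n$ is an Ore set of
regular elements of $\bar A$.
\item Let $B=S^{-1}\bar A$ and $\theta_i(b)=x_i^{-1}bx_i$ for
$i\in\sigma$. Each $b\in B$ is annihilated by a nonzero polynomial in
$\theta_i$ whose roots lie in $\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathfrak a$ be the annihilator of $N_\Omega$. It is a graded left
ideal and $\mathfrak ax_i\subset\mathfrak a$ for $i\in\sigma$. Write the
negative letters of $x^b$ last. Then $x^b\in\mathfrak a$ unless $b$ has
fewer than $D$ negative letters. Let $W$ be the set of the $\delta(b)$
for $b$ with fewer than $D$ negative letters.

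The set $W$ is well-ordered. Indeed, there are finitely many roots, so
$\{\delta(\epsilon_j)\mid j\in I\}$ is a finite union of translates of
well-ordered sets. By Neumann's lemma~\cite{Ne}, in an ordered abelian
group a sum of two well-ordered sets is well-ordered, and so is the
monoid generated by a well-ordered set of nonnegative elements.

Fix $i\in\sigma$. For $c\in\Gamma$ the maps $\partial_c(a)=ax_i-cx_ia$
are commuting operators on $A/\mathfrak a$. For each $b$ there is a $c$
such that $\partial_c(x^b)$ is a combination of words $x^{b'}$ with
$b'\prec b+\epsilon_i$ and $\wt b'=\wt b+\beta_i$. These satisfy
$\delta(b')\prec\delta(b)$. By induction over $W$, each element of
$A/\mathfrak a$ is annihilated by a product of operators $\partial_c$.
Expanding the product, we get for each $a\in A$ a relation
\begin{equation}\label{eq:rec}
\sum_{s=0}^m c_s\,x_i^{m-s}a\,x_i^s\in\mathfrak a,\qquad c_0c_m\neq0.
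\end{equation}

Next we show that $\mathfrak a=J$. Let $\mu\in\Omega$. If $a$
annihilates $N_{\mu+s\beta_i}$ for all $s\geq1$, then~\eqref{eq:rec}
gives $x_i^maN_\mu=0$, so $aN_\mu=0$. Apply this repeatedly for
$i=1,\dots,n$. It follows that an element annihilating $N_{\Omega'}$ for
some sector $\Omega'$ lies in $\mathfrak a$. Since a translate of a
sector is a sector, $\mathfrak a$ is a two-sided ideal. As
$N_\Omega\neq0$ we get $\mathfrak a=J$.

The first claim now follows from Lemma~\ref{lem:sector}.
By~\eqref{eq:rec}, $x_i^ma\in\bar Ax_i$ and $ax_i^m\in x_i\bar A$, and
the Ore conditions for $S$ follow by induction on the length of a word.
If $x_ia=0$ or $ax_i=0$ in $\bar A$, then $a$ annihilates
$N_{\Omega+\beta_i}$, so $a=0$. This proves the second claim.

The elements with the property in the third claim form a subalgebra of
$B$. It contains $\bar A$ because $\partial_c(a)=x_i(\theta_i-c)(a)$,
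and it contains $x_i^{-1}$. Let $j\neq i$ be in $\sigma$ and set
$z_k=q_{ji}^{-k}x_j^{-1}\theta_i^k(x_j)$ for $k\in\setN$. An element of
$B$ that annihilates $N_\Omega\subset S^{-1}N$ is zero. So
Lemma~\ref{lem:sector} gives $(1-z_k)^d=0$ with $d=\max d_\mu$, and
\[ \theta_i^k(x_j^{-1})=q_{ji}^{-k}\sum_{s<d}(1-z_k)^s\,x_j^{-1}. \]
As a function of $k$, $\theta_i^k(x_j)$ is a finite sum of terms
$k^sc^kb$ with $c\in\Gamma$ and $b\in B$. By the formula so is
$\theta_i^k(x_j^{-1})$. Thus the subalgebra contains $x_j^{-1}$ and
equals $B$.
\end{proof}

Let $B^{(c)}$, $c\in\Gamma$, be the generalized eigenspaces of
$\theta_i$. They form an algebra grading of $B$, and the unipotent part
of $\theta_i$ is $\exp\nu_i$ for a locally nilpotent derivation $\nu_i$.
For $(\psi,t)\in\Hom(\Gamma,\setC^*)\times\setC$ let
$\theta_i^{(\psi,t)}$ be the automorphism of $B$ that acts on $B^{(c)}$
as $\psi(c)\exp(t\nu_i)$. We identify $k\in\setZ$ with the pair
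$(c\mapsto c^k,\,k)$, which gives back $\theta_i^k$. Set
\[ G=(\Hom(\Gamma,\setC^*)\times\setC)^n. \]
We write this algebraic group additively and denote its identity
component by $G^0$. It contains $\setZ^n$, which we identify with
$Q_\sigma$.

The regular functions on $G$ restrict faithfully to $\setZ^n$. There
they satisfy, in each variable, a linear recurrence with nonzero first
and last coefficient. Hence \emph{a subset of $Q_\sigma$ that contains
arbitrarily large boxes is Zariski dense in $G$}.

\begin{defn}
For $g=(g_1,\dots,g_n)\in G$ let
$\varphi_g=\theta_n^{g_n}\circ\dots\circ\theta_1^{g_1}$. Let
$\E(g)=\E_N(g)$ be the $B$-module $S^{-1}N$ with the twisted action
$b\cdot m=\varphi_g(b)m$. We regard it as an $A$-module and call $\E$
the \emph{coherent family} of $N$.
\end{defn}

\begin{lemma}\label{lem:shift}
We have $\dim\E(g)_\mu=d_\mu$, and the matrix entries of the action of
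$A$ are regular functions of $g$. The module $\E(0)$ contains $N$, and
$\E(0)_\mu=N_\mu$ for $\mu\in\Omega$. For $k\in Q_\sigma$ there is an
isomorphism $\E(g+k)\to\E(g)$ that shifts weights by $k$.
\end{lemma}
\begin{proof}
A finite dimensional subspace of $(S^{-1}N)_\mu$ is moved into $N$ by an
element of $S$. So the first two sentences follow from
Lemma~\ref{lem:sector} and Proposition~\ref{prop:ore}. We have
$\varphi_{g+\beta_i}(b)=z^{-1}\varphi_g(b)z$, where
$z=\theta_n^{g_n}\cdots\theta_{i+1}^{g_{i+1}}(x_i)$ is a unit of weight
$\beta_i$. Multiplication by $z$ is the isomorphism for $k=\beta_i$.
\end{proof}

\begin{lemma}\label{lem:fan}
Let $\tau$ and $\tau'$ be facets of two admissible modules with the same
annihilator $J$. Then $C_\tau\cap C_{\tau'}=C_{\tau\cap\tau'}$. Hence
all torsion free modules with annihilator $J$ have the same facets.
These include $\sigma$, and their cones form a complete simplicial fan.
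\end{lemma}
\begin{proof}
For $i\in\tau'$ the generator $x_i$ is not nilpotent modulo $J$. So
$\epsilon_i\succeq\pi_\tau(\beta_i)$ by Proposition~\ref{prop:ore}. Thus
$\pi_{\tau'}(\xi)\succeq\pi_\tau(\xi)$ for rational $\xi\in C_{\tau'}$.
If also $\xi\in C_\tau$, then equality holds by symmetry, and the common
value is supported on $\tau\cap\tau'$. This proves the first claim. The
rest follows because the cones of the facets of a torsion free module
cover $Q_\setR$.
\end{proof}

\section{Coherent families}\label{sec:fam}

Call $g\in G$ \emph{regular} if $\E(g)$ is a simple $A$-module, and
\emph{singular} otherwise. For regular $g$ the module $\E(g)$ is torsion
free. Let $U_{\mu\nu}$ be the set of $g$ for which
$A_{\nu-\mu}\to\Hom(\E(g)_\mu,\E(g)_\nu)$ is onto. It is open. It
contains all $k\in Q_\sigma$ with $\mu+k,\nu+k\in\Omega$, so it is
dense.

\begin{lemma}\label{lem:gen}
\begin{enumerate}
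\item Every $\E(g)$ has annihilator $J$.
\item The regular points are dense in $G$.
\item A nonzero subquotient of $\E(g)$ with $Q_\sigma$-invariant
multiplicities is all of $\E(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element annihilating $\E(g)$ annihilates $\E(g+k)$ for all
$k\in Q_\sigma$. By density it annihilates $\E(0)\supset N$. This proves
the first claim. The countable intersection of all $U_{\mu\nu}$ is dense
and consists of regular points, which proves the second.

Let $M'/M''$ be as in the third claim, with $(M'/M'')_\mu\neq0$. Given
$\nu$, choose $k\in Q_\sigma$ with $g+k\in U_{\mu\nu}\cap U_{\nu\mu}$.
From $M'_{\mu+k}\neq0$ we get $M'_{\nu+k}=\E(g)_{\nu+k}$. From
$M''_{\mu+k}\neq\E(g)_{\mu+k}$ we get $M''_{\nu+k}=0$. So
$\dim(M'/M'')_\nu=d_\nu$.
\end{proof}

So torsion free modules with annihilator $J$ exist. Let $V\subset I$ be
the union of their facets, a finite set by Lemma~\ref{lem:fan}. The
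$x_i$ with $i\in V$ act bijectively on each of these modules, so
$d_{\mu+\beta_i}=d_\mu$. Their weights generate $Q_\setR$ as a cone. We
fix a word $u$ of weight zero in these generators that contains each of
them. Using fixed bases of the weight spaces of $S^{-1}N$, define
\[ f_{i,\mu}(g)=\det\bigl(x_i:\E(g)_\mu\to\E(g)_{\mu+\beta_i}\bigr),
\qquad i\in V,\ \mu\in Q. \]
These are regular functions, and none of them vanishes on a whole
component of $G$.

\begin{thm}\label{thm:sing}
A point $g$ is regular if and only if $f_{i,\mu}(g)\neq0$ for all $i$
and $\mu$, that is, if and only if $u$ is bijective on $\E(g)$. The set
of singular points is
\[ (Z_1\cup\dots\cup Z_m)+Q_\sigma \]
for finitely many irreducible hypersurfaces $Z_s\subset G$. Each $Z_s$
is invariant under a subgroup of $Q_\sigma$ of rank $n-1$ that lies in a
hyperplane spanned by roots.
\end{thm}
\begin{proof}
We have seen that the condition is necessary. If it holds, the
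multiplicities of a submodule of $\E(g)$ do not decrease when we add
$\beta_i$, $i\in V$. The monoid generated by these $\beta_i$ is a group
containing $Q_\sigma$. So $\E(g)$ is simple by Lemma~\ref{lem:gen}.

For $k\in Q_\sigma$ the functions $f_{i,\mu+k}(g)$ and $f_{i,\mu}(g+k)$
have the same zeros. So we can take for the $Z_s$ the components of the
zero sets of the $f_{i,\mu}$, with $\mu$ running through representatives
of $Q/Q_\sigma$.

Let $Z$ be one of them and let $m_i(\mu)$ be the order of $f_{i,\mu}$
along $Z$. Suppose $i\neq j$ lie in a common facet. For regular $g$
apply Lemma~\ref{lem:sector} to the module $\E(g)$ and this facet. As in
the proof of Proposition~\ref{prop:ore}, $q_{ji}^{-1}(x_ix_j)^{-1}x_jx_i$
is then unipotent in the corresponding localization of $\bar A$, which
acts on $\E(g)$. Taking determinants gives
$f_{j,\mu+\beta_i}f_{i,\mu}=q_{ji}^{d_\mu}f_{i,\mu+\beta_j}f_{j,\mu}$ at
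the regular points, hence on $G$. So
\begin{equation}\label{eq:cocycle}
m_j(\mu+\beta_i)+m_i(\mu)=m_i(\mu+\beta_j)+m_j(\mu).
\end{equation}
The function $m_i$ is zero for $i\in\sigma$, but not for all $i\in V$.
Any two maximal cones of a complete fan are joined by a chain of
adjacent ones. So there is a facet $\tau\cup\{i\}$ with $m_i\neq0$ and
$m_j=0$ for all $j\in\tau$. By~\eqref{eq:cocycle}, $m_i$ is
$Q_\tau$-invariant. Choose $\mu$ with $m_i(\mu)>0$. For every
$k\in Q_\tau\cap Q_\sigma$ the translate $Z+k$ is one of the finitely
many components of the zero set of $f_{i,\mu}$. Hence $Z$ is invariant
under a subgroup of finite index in $Q_\tau\cap Q_\sigma$.
\end{proof}

If $\Gamma$ is finite, the $Z_s$ are affine hyperplanes. If $\Gamma$ has
rank one and the $\theta_i$ are diagonalizable, the factors $\setC$ of
$G$ act trivially, and modulo these the $Z_s$ are translates of subtori.

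\begin{prop}\label{prop:sub}
If $g$ is singular, then $\E(g)$ has an admissible subquotient with
annihilator $J$ that is not torsion free.
\end{prop}
\begin{proof}
We first show that the $\mu$ with $f_{i,\mu}(g)=0$ for some $i$ lie on
finitely many affine hyperplanes in $Q_\setR$. Let $Z=Z_s$ be invariant
under a subgroup $P\subset Q_\sigma$ of rank $n-1$, and choose $\eta$
such that $P+\setZ\eta$ has finite index in $Q_\sigma$. It suffices to
show that $\{t\in\setZ\mid g'+t\eta\in Z\}$ is finite for each $g'\in G$.
By the Skolem--Mahler--Lech theorem~\cite{Le}, the zero set in $\setZ$
of a function $\sum_j p_j(t)c_j^t$, with polynomials $p_j$ and
$c_j\in\setC^*$, is the union of a finite set and finitely many residue
classes. So if our set were infinite, $Z$ would contain a translate of a
subgroup of finite index in $Q_\sigma$. Then $Z$ would contain a
component of $G$, which is impossible.

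For $i\in\sigma$ fix a word of weight $-\beta_i$ in the $x_j$, $j\in V$.
Let $K$ be a translate of a nonempty open convex cone, far from all the
hyperplanes. Let $\mu,\nu\in K\cap Q$ be congruent modulo $Q_\sigma$.
They are joined by a path with steps $\pm\beta_i$, $i\in\sigma$, that
stays within a fixed distance of the segment between them. Following it
in both directions we get words $a\in A_{\nu-\mu}$ and
$a'\in A_{\mu-\nu}$ such that $a'a$ is bijective on $\E(g)_\mu$.

The set $K$ contains arbitrarily large boxes, so we can choose $\mu\in K$
with $d_\mu\neq0$ and $g\in U_{\mu\mu}$. Let $M$ be the simple quotient
of $A\E(g)_\mu$. Then $M_\mu=\E(g)_\mu$. By the previous paragraph
$M_\nu\cong\E(g)_\nu$ for all $\nu\in K\cap(\mu+Q_\sigma)$. So $M$ is
admissible. Let $J'\supset J$ be its annihilator. By density $J'_0$
annihilates $\E(g')_\mu$ for all $g'\in G$. Hence it annihilates a
nonzero weight space of $N$, and $J'=J$. If $M$ were torsion free, its
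multiplicities would be $Q_\sigma$-invariant by Lemma~\ref{lem:fan}.
Then $M=\E(g)$ by Lemma~\ref{lem:gen}, and $g$ would be regular.
\end{proof}

\section{Classification of simple torsion free modules}

We keep the notation above. For $a\in A_0$ let $t_{a,\mu}(g)$ be the
trace of $a$ on $\E(g)_\mu$. Let $H$ be the group of those $h\in G$ for
which there is a $\gamma\in Q$ with
\[ t_{a,\mu}(g+h)=t_{a,\mu+\gamma}(g)\qquad\text{for all }a,\mu,g. \]
The $h$ that allow $\gamma=0$ form a closed subgroup $H_0$, and
$H_0+Q_\sigma$ is a subgroup of finite index in $H$. Let
$G^{\mathrm{reg}}$ be the set of regular points.

\begin{thm}\label{thm:class}
The set $G^{\mathrm{reg}}$ is $H$-invariant. The map $g\mapsto\E(g)$ is
a bijection from $G^{\mathrm{reg}}/H$ to the set of torsion free modules
with annihilator $J$, up to isomorphism and shift.
\end{thm}
\begin{proof}
Suppose $\E(g)$ has, up to a shift, the same traces as a torsion free
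module $M$ with annihilator $J$. Then $u$ has the same characteristic
polynomials on the weight spaces of both. So $g$ is regular by
Theorem~\ref{thm:sing}. Finite dimensional simple $A_0$-modules are
determined by their traces, so $\E(g)$ is a shift of $M$. In particular
$G^{\mathrm{reg}}$ is $H$-invariant and the map is well defined.

Let $\E'$ be the family of an admissible module with annihilator $J$,
formed with the same facet $\sigma$. Mark its data with primes. Suppose
$\E(g)$ is a shift of $\E'(g')$. By Lemma~\ref{lem:shift} there is a
$\gamma$ such that
\begin{equation}\label{eq:tr}
t_{a,\mu+\gamma}(g+h)=t'_{a,\mu}(g'+h)\qquad\text{for all }a,\mu
\end{equation}
for $h\in Q_\sigma$, and hence for all $h\in G$. Taking $\E'=\E$ we see
that the map is injective.

Now let $M$ be any torsion free module with annihilator $J$. By
Lemma~\ref{lem:fan} we can take $\E'=\E_M$, and then $\E'(0)=M$. It
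suffices to find $g,g'$ such that $\E(g)$ is a shift of $\E'(g')$. For
then~\eqref{eq:tr} with $h=-g'$ shows that $M$ is a shift of $\E(g-g')$.

For $d_\mu\neq0$ let $P_\mu$ be the kernel of
$A_0\to\Mat_{d_\mu}(\setC[G^0])$. The image spans the matrix algebra
over the field $\setC(G^0)$, because $U_{\mu\mu}$ is dense. So $P_\mu$ is
prime. It depends only on $\mu$ modulo $Q_\sigma\cap G^0$. Thus there are
finitely many $P_\mu$, and their intersection is $J_0$. The same holds
for the $P'_\nu$. Comparing minimal members we find $\mu,\nu$ with
$P_\mu=P'_\nu$.

By Posner's theorem~\cite[13.6.5]{MR}, inverting the nonzero central
elements of $A_0/P_\mu$ gives a central simple algebra over a field $F$.
Both matrix algebras arise from it by extension of scalars, along two
embeddings $F\to\setC(G^0)$. The functions $t_{a,\mu}$ and $t'_{a,\nu}$
on $G^0$ are the two images of the reduced trace of $a$. In the nonzero
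ring $\setC(G^0)\otimes_F\setC(G^0)$ consider the subalgebra generated
by the two copies of $\setC[G^0]$ and the inverses of all
$f_{i,\lambda}\otimes1$ and $1\otimes f'_{i,\lambda}$. It has countable
dimension, so it has a homomorphism to $\setC$. This gives regular
points $g,g'$ with $t_{a,\mu}(g)=t'_{a,\nu}(g')$ for all $a$. Then
$\E(g)_\mu\cong\E'(g')_\nu$, so $\E(g)$ is a shift of $\E'(g')$.
\end{proof}

Since $Q_\sigma$ meets every component of $G$, we may always take
$g\in G^0$. It remains to see when the induced modules have finite
multiplicities.

\begin{prop}\label{prop:char}
Let $N$ be an admissible $A^\ell$-module and let $g\in G^0$ be regular
for its coherent family. Set $Y=L_\ell(N)$ and $M=L_\ell(\E_N(g))$. Then
$M$ is a weight module if and only if $Y$ is, and in that case
\begin{equation}\label{eq:char}
\dim M_\mu=\max\{\dim Y_{\mu+k}\mid k\in Q_\sigma\cap G^0\}.
\end{equation}
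\end{prop}
\begin{proof}
Set $P=Q_\sigma\cap G^0$ and $P^+=P\cap C_\sigma$. Fix $\lambda\in\Omega$
with $N_\lambda\neq0$. For $h\in G^0$ and $\gamma\in Q$ let
$r_\gamma(h)\in\setN\cup\{\infty\}$ be the rank of the map
\[ A_\gamma\otimes\E(h)_\lambda\to\Hom(A_{-\gamma},\E(h)_\lambda),
\qquad a\otimes m\mapsto(b\mapsto(ba)m). \]
The sets $\{r_\gamma\leq s\}$ are closed. If $X$ is a simple graded
$A$-module with $X_\nu\cong\E(h)_\lambda$, then
$r_\gamma(h)=\dim X_{\nu+\gamma}$. With $\mu=\lambda+\gamma$ we thus have
$r_\gamma(g+k)=\dim M_{\mu+k}$ for $k\in P$, and
$r_\gamma(k)=\dim Y_{\mu+k}$ for $k\in P^+$. Both $g+P$ and $P^+$ are
dense in $G^0$, so
\[ \sup_{k\in P}\dim M_{\mu+k}=\sup_{h\in G^0}r_\gamma(h)
=\sup_{k\in P^+}\dim Y_{\mu+k}. \]
The left side depends only on $\mu+P$, so we may replace $P^+$ by $P$ on
the right. By Lemma~\ref{lem:ind}, if $M$ or $Y$ is a weight module,
these numbers are finite, and then both are weight modules. In that case
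the multiplicities of $M$ are invariant under a subgroup $P'$ of finite
index in $P$, by Proposition~\ref{prop:cone}. Since $g+P'$ is dense in
$G^0$, we get $r_\gamma(g)=\sup r_\gamma$.
\end{proof}

\section{Reduction to highest weight modules}

A quantum torus can have torsion free modules and no highest weight
modules, so a further hypothesis is needed. Either of the following will
do.

\begin{defn}
A \emph{root pair} of weight $\alpha\neq0$ consists of $e\in A_\alpha$
and $f\in A_{-\alpha}$ with two properties. First, for all $a\in A$ and
$r\in\setN$ there is an $s$ with $e^sa\in Ae^r$ and $f^sa\in Af^r$.
Second, $h=ef-fe$ is of one of these two kinds:
\begin{itemize}
\item $[h,a]=\psi(\gamma)a$ for $a\in A_\gamma$, where $\psi:Q\to\setC$
is additive and $\psi(\alpha)\neq0$.
\item $h=K-L$ for units $K,L\in A_0$ with $KaK^{-1}=\psi(\gamma)a$ and
$LaL^{-1}=\psi'(\gamma)a$ for $a\in A_\gamma$. Here $\psi,\psi'$ are
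characters of $Q$, and $\psi(\alpha)=\psi'(\alpha)^{-1}$ is not a root
of unity.
\end{itemize}
Condition (R) says that for every generator $x_i$ of infinite height
with $\beta_i\neq0$ there is a root pair with weight in $\setQ\beta_i$.
\end{defn}

\begin{defn}
Condition (S) says the following. The algebra $A$ has a filtration
$\setC=F_0\subset F_1\subset\cdots$ by $Q$-graded subspaces with
$[F_r,F_s]\subset F_{r+s-p}$ for some $p\geq1$. The Poisson algebra
$\gr A$ is finitely generated and $\Spec\gr A$ has finitely many
symplectic leaves. For each additive $\psi:Q\to\setC$ there is an
$h_\psi\in A_0$ with $[h_\psi,a]=\psi(\gamma)a$ for $a\in A_\gamma$.

In this case we let the $x_i$ be lifts of homogeneous generators of
$\gr A$ of positive degree, we let $\preceq$ refine the degree, and we
take $\Gamma=\{1\}$.
\end{defn}

Both conditions pass from $A$ to any nonzero $A^\ell$. For (R) this is
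clear. For (S), $\Spec\gr A^\ell$ is a closed Poisson subscheme of the
fixed locus in $\Spec\gr A$ of the one-parameter group $\ell$. The
leaves of that locus are the components of the fixed loci in the leaves
of $\Spec\gr A$, so there are finitely many.

\begin{lemma}\label{lem:pair}
Let $(e,f)$ be a root pair of weight $\alpha$ and let $N$ be torsion
free. Then $e$ and $f$ act bijectively on $N$. If $N_\mu\neq0$ and
$m\geq1$, the function $k\mapsto\det(fe|_{N_{\mu+km\alpha}})$ is not of
the form $cb^k$.
\end{lemma}
\begin{proof}
By Schur's lemma $h$ acts on $N_{\mu+k\alpha}$ by a scalar. We can write
it as $p(k)-p(k-1)$, where either $p$ is a quadratic polynomial, or
$p(k)=c_1t^k+c_2t^{-k}$ with $c_1c_2\neq0$ and $t=\psi(\alpha)$. In both
cases $p(j)=p(k)$ with $j\neq k$ can occur for at most one value of
$j+k$. The operator $C$ that acts on $N_{\mu+k\alpha}$ as
$fe+p(k)=ef+p(k-1)$ commutes with $e$ and $f$.

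The vectors annihilated by a power of $e$ form a submodule. So if $e$ is
not injective, it is locally nilpotent. By Theorem~\ref{thm:red} there
are then infinitely many $k>0$ with a vector
$0\neq v_k\in N_{\mu+k\alpha}$ such that $ev_k=0$. We have
$Cv_k=p(k)v_k$. For large $k$, $p(k)\neq p(j)$ for $0\leq j<k$, so
$f^kv_k\neq0$. Then $C$ has infinitely many eigenvalues on $N_\mu$,
which is absurd. So $e$ is injective. By symmetry so is $f$, and hence
both are bijective.

It follows that the characteristic polynomial of $C$ on
$N_{\mu+k\alpha}$ does not depend on $k$. So the determinant in the
lemma is a nonconstant polynomial in $p(km)$. Such a function is not of
the form $cb^k$.
\end{proof}

\begin{lemma}\label{lem:exists}
Assume (R) or (S), and $n>0$. The coherent family of a torsion free
module $N$ has a singular point.
\end{lemma}
\begin{proof}
Suppose every $g$ is regular. Note that $\E(0)=N$.

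Assume (R). A vertex has infinite height, so there is a root pair
$(e,f)$, of weight $\alpha$ say. Choose $\mu$ with $N_\mu\neq0$ and
$m\geq1$ with $m\alpha\in Q_\sigma\cap G^0$. By Lemma~\ref{lem:pair} the
function $\det(fe|_{\E(g)_\mu})$ has no zero on $G^0$. Hence it is a
constant times a character of $G^0$. Evaluating at $g=km\alpha$
contradicts Lemma~\ref{lem:pair}.

Assume (S), so that $G=\setC^n$. The coefficients of the characteristic
polynomial of $u$ on $\E(g)_\mu$ are polynomials in $g$. The determinant
has no zero, so it is constant. The element $h_\psi$ acts on $N_\nu$ as
$\psi(\nu)$ plus a constant. So for each coset of $Q_\sigma$ the
Cayley--Hamilton theorem gives a $b\in A_0$ such that $1-bu$ annihilates
the $N_\nu$ with $\nu$ in that coset. The product of these finitely many
elements lies in $J$. Hence the last letter $x$ of $u$ has a left
inverse in $\bar A$. As $x$ is bijective on the faithful module $N$, it
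is a unit of $\bar A$.

Let $R=\gr\bar A$ and let $\bar x\in R$ be the symbol of $x$. It is not
nilpotent, because $x$ is a vertex. So it is nonzero on some irreducible
component $X$ of $\Spec R$. It vanishes at the origin of the cone $X$,
so its zero set in $X$ has a component of codimension one. Let
$\mathfrak p$ be the generic point of this component. The components of
$\Spec R$ are closures of leaves, and leaves have even dimension. So $X$
meets the other components in codimension at least two. Thus
$R_{\mathfrak p}$ has dimension one and $\bar x$ is a parameter in it.
Therefore the cokernel of $\bar x$ on $R_{\mathfrak p}$ has greater
length than the kernel, the difference being the multiplicity of
$\bar x$.

On the other hand, let $\mathcal R=\bigoplus F_s\bar A\,\hbar^s$ be the
Rees algebra and $T=\mathcal R/\mathcal Rx\hbar^{\deg x}$. Since $x$ is
a unit, a power of $\hbar$ annihilates $T$. The snake lemma identifies
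the kernel and cokernel of $\hbar$ on $T$ with those of $\bar x$ on $R$.
But the kernel and cokernel of a nilpotent endomorphism have finite
filtrations with the same quotients. So the two lengths are equal, a
contradiction.
\end{proof}

\begin{thm}\label{thm:hw}
Assume (R) or (S).
\begin{enumerate}
\item Every admissible module has the same annihilator as an admissible
highest weight module.
\item Up to a shift, the simple weight modules are exactly the modules
\[ M=L_\ell(\E_N(g)), \]
where $N$ is an admissible highest weight $A^\ell$-module such that
$Y=L_\ell(N)$ has finite multiplicities, and $g\in G^0$ is regular.
\item Here $Y$ is a highest weight module with the same annihilator as
$M$, and the character of $M$ is given by~\eqref{eq:char}.
\end{enumerate}
\end{thm}
\begin{proof}
We prove the first claim by induction on $n$. It is trivial for $n=0$.
Let $n>0$ and let $M$ be admissible. By Lemma~\ref{lem:exists} and
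Proposition~\ref{prop:sub} we may assume that $M$ is not torsion free.
By Theorem~\ref{thm:red} we may then write $M=L_\ell(N')$, with $N'$
torsion free and $Q_\ell$ of rank less than $n$. By induction $N'$ has
the same annihilator as an admissible highest weight $A^\ell$-module
$N$. By Theorem~\ref{thm:class}, $N'$ is a shift of $\E_N(g)$ for a
regular $g\in G^0$. By Proposition~\ref{prop:char}, $Y=L_\ell(N)$ has
bounded multiplicities. By Lemma~\ref{lem:ind} it is a highest weight
module with the same annihilator as $M$.

It remains to see that $C(Y)$ spans $Q_\setR$. A linear form $\psi$ that
vanishes on $C(Y)$ is bounded on the weights of $Y$. So each $x_i$ with
$\psi(\beta_i)\neq0$ is nilpotent on $Y$, and hence on $M$. Thus $\psi$
vanishes on the weights of the vertices of $M$, and $\psi=0$.

For the second claim apply the first to $A^\ell$, and use
Theorem~\ref{thm:red}, Theorem~\ref{thm:class} and
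Proposition~\ref{prop:char}. The third follows from Lemma~\ref{lem:ind}
and Proposition~\ref{prop:char}.
\end{proof}

For fixed $\ell$ we recover $\E_N(g)$ as the top part of $M$. So
Theorem~\ref{thm:class} tells us when two of these modules are
isomorphic.

\section{Examples}\label{sec:ex}

\subsection{Filtered algebras}

Suppose $A$ has an $\setN$-filtration such that $\gr A$ is commutative
or supercommutative, with countably many homogeneous generators of
finitely many weights. Order $\Lambda$ by degree, and then by the last
coordinate in which two exponents differ. Then~\eqref{eq:pbw} holds, and
odd generators have finite height.

This applies to enveloping algebras of basic classical Lie
superalgebras, to Yangians and to $Y(\mathfrak{gl}(m|r))$. They satisfy
(R), by means of the even $\mathfrak{sl}_2$-triples. It also applies to
every filtered quantization of a conical symplectic singularity, graded
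by a torus that acts with a quantum comoment map. Such a singularity has
finitely many leaves~\cite{Ka}, so (S) holds.

\subsection{Doubles of Nichols algebras}\label{sec:nichols}

Let $\chi$ be a bicharacter on $Q=\setZ\Pi$, where
$\Pi=\{\alpha_1,\dots,\alpha_n\}$. Let $\mathcal U(\chi)$ be the Hopf
algebra generated by commuting grouplike elements $K_i,L_i$ and by
$E_i,F_i$ of weights $\pm\alpha_i$, with relations
\[ K_iaK_i^{-1}=\chi(\alpha_i,\gamma)a,\quad
L_iaL_i^{-1}=\chi(\gamma,\alpha_i)^{-1}a,\quad
[E_i,F_j]=\delta_{ij}(K_i-L_i) \]
for $a$ of weight $\gamma$. The double $U(\chi)=U^-U^0U^+$ is the
quotient in which $U^\pm$ are Nichols algebras, see~\cite{HY}.

We use Kharchenko's PBW generators of $U^+$, the hard super-letters.
They are totally ordered, and a skew commutator of two of them is a
combination of words of the same weight in hard super-letters smaller
than the greater one~\cite[Lemmas~6 and~10]{Kh}. As generators of
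$U(\chi)$ take these, their analogs in $U^-$, and $K_i^{\pm1},L_i^{\pm1}$.
Compare exponents first by their total degree in the $E_i$ and $F_i$.
Then compare them lexicographically: by the letters of $U^+$ from the
greatest down, then likewise for $U^-$, and finally for $U^0$. This is a
well-order, since in each total degree there are finitely many choices
for the letters of $U^\pm$. A commutator of $U^+$ with $U^-$ lowers the
total degree, so~\eqref{eq:pbw} holds.

Assume that the root system of $\chi$ is finite and that
$\chi(\beta,\beta)\neq1$ for every root $\beta$. There is one hard
super-letter for each positive root $\beta$, and it has finite height if
$\chi(\beta,\beta)$ is a root of unity~\cite[Section~2.3]{HY}. For each
root $\beta$ there is a Lusztig isomorphism $U(\chi')\to U(\chi)$ taking
some $E_i,F_i,K_i,L_i$ to elements $E_\beta,F_\beta,K_\beta,L_\beta$,
where $E_\beta$ has weight $\beta$ and $K_\beta,L_\beta$ are the
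monomials with exponent $\beta$~\cite{He}. If $\chi(\beta,\beta)$ is not
a root of unity, then $(E_\beta,F_\beta)$ is a root pair. Indeed, the
condition on powers need only be checked for $E_i,F_i$ and generators
$a$ of $U(\chi')$. There it follows from the relations above and the
quantum Serre relations.

So Theorem~\ref{thm:hw} holds for $U(\chi)$ and its graded quotients.
These include $U_q(\g)$ for all $\g$ and all $q$ that are not roots of
unity, their multiparameter versions, and the quantum supergroups of the
next section.

\subsection{Quantum affine algebras}

Let $A$ be a quantum affine algebra, twisted or not, without the degree
operator. We define it by specializing Lusztig's form at a $q$ that is
not a root of unity. The construction in Section~\ref{sec:nichols} again
gives~\eqref{eq:pbw}. All hard super-letters have infinite height, so by
comparing Hilbert series their weights are the positive affine roots.
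Let $Q$ be the affine root lattice modulo the null root. Then $A$ has
finitely many roots. Each is the image of a real root, so the braid
group action provides the root pairs required by (R). Thus
Theorem~\ref{thm:hw} holds. The grading by the full affine root lattice
has infinitely many roots and is not covered by our results.

\section{Torsion free modules for quantum supergroups}\label{sec:super}

Let $\g$ be a finite dimensional contragredient Lie superalgebra with
indecomposable Cartan matrix, and let $q$ be transcendental. Choose
simple roots $\Pi$ and set $U_q(\g)=U(\chi)$, where
\[ \chi(\alpha,\beta)=(-1)^{|\alpha||\beta|}q^{(\alpha|\beta)} \]
and $|\alpha|$ is the parity of $\alpha$. This is the usual quantum
supergroup with the parity operator adjoined and the Cartan part
enlarged. For $D(2,1;a)$ we choose $q^a$ so that $\chi(\beta,\beta)$ is
not a root of unity for even roots $\beta$. The roots of $\chi$ are the
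roots $\beta$ of $\g$ such that $\beta/2$ is not a root, and different
choices of $\Pi$ give isomorphic algebras~\cite{AA,He}. The isotropic
roots have $\chi(\beta,\beta)=-1$, and the other roots have root pairs.

\begin{thm}\label{thm:super}
$U_q(\g)$ has a torsion free module if and only if $\g$ is one of
\begin{gather*}
\mathfrak{sl}(m),\quad \mathfrak{sp}(2r),\quad
\osp(2m+1|2r)\ \ (m,r\geq0),\\
\osp(4|2r),\quad \osp(6|2r),\quad D(2,1;a),\quad F(4).
\end{gather*}
\end{thm}

For Lie algebras this is due to Futorny and Liu~\cite[Theorem~6.1]{FL}.
The superalgebras $F(4)$ and $\osp(2m+1|2r)$ with $m\geq3$ have no
torsion free modules classically~\cite{DMP}.

\begin{proof}
\emph{Existence.} By Lemma~\ref{lem:gen} it suffices to find an
admissible module. Let $M$ be a simple weight module and $\beta$ a
non-isotropic root. If $E_\beta w=0$ and
$F_\beta^sw\neq0=F_\beta^{s+1}w$ for a weight vector $w$, then
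$K_\beta L_\beta^{-1}w=\chi(\beta,\beta)^sw$. Each of $E_\beta,F_\beta$
is injective or locally nilpotent on $M$. Hence:
\begin{quote}
$(*)$ If no eigenvalue of $K_\beta L_\beta^{-1}$ on $M$ is a power of
$\chi(\beta,\beta)$, then $\beta$ lies in the span of $C(M)$.
\end{quote}

Let $\g=\osp(2m+1|2r)$ and $n=m+r$. Take
$\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<n$ and
$\alpha_n=\varepsilon_n$. Then $q_i=\chi(\varepsilon_i,\varepsilon_i)$ is
$q$ or $-q^{-1}$. We may assume $\chi(\varepsilon_i,\varepsilon_j)=1$ for
$i\neq j$. Indeed, this changes $\chi$ by
$\kappa(\alpha,\beta)\kappa(\beta,\alpha)$ for a bicharacter $\kappa$
with values $\pm1$. Graded modules are transferred by multiplying, on
the weight space $\mu$, $E_i$ by $\kappa(\alpha_i,\mu)$, $F_i$ by
$\kappa(\mu,\alpha_i)$, and $K_i,L_i$ by a common sign.

We use oscillator modules of the kind considered in~\cite{KOS}. Let $t$
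be $q$ or $-q^{-1}$ and set $c=(t-t^{-1})^{-1}$. Let $W_t$ have a basis
$|s_1,\dots,s_n\rangle$ of weight $-\sum s_i\varepsilon_i$, where
$s_i\in\setN$ if $q_i=t$, and $s_i\in\{0,1\}$ if $q_i=-t^{-1}$. Let
$a_i^+$ raise $s_i$ by one, with result zero outside this range. Let
$a_i$ lower $s_i$ by one with coefficient $c(t^{s_i}-t^{-s_i})$, and let
$k_i$ act as $q_i^{s_i}$. For both values of $q_i$ we have
\[ a_i^+a_i=c(k_i-k_i^{-1}),\qquad a_ia_i^+=c(tk_i-t^{-1}k_i^{-1}). \]
From this one checks the relations of $\mathcal U(\chi)$ for
\begin{gather*}
E_i=a_ia_{i+1}^+,\quad F_i=a_i^+a_{i+1},\quad
K_i=ck_{i+1}k_i^{-1},\quad L_i=ck_ik_{i+1}^{-1}\qquad(i<n),\\
E_n=a_n,\quad F_n=a_n^+,\quad
K_n=c(1-t^{-1})k_n^{-1},\quad L_n=c(1-t)k_n.
\end{gather*}
The element $K_{\varepsilon_j}L_{\varepsilon_j}^{-1}$ acts on $W_t$ as
$-t^{-1}k_j^{-2}$. So on $W_q\otimes W_{-q^{-1}}$ its eigenvalues lie in
$-q_j^{\setZ}$, which is disjoint from $q_j^{\setZ}$. The tensor product
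has multiplicities at most $2^n$. Its simple highest weight subquotient
generated by the top vector is a $U(\chi)$-module, since $U(\chi)$ has a
simple module of every highest weight. It is admissible by $(*)$.

For $\mathfrak{sp}(2r)$ take a simple summand of the quantum Shale--Weil
module~\cite[Section~8.4]{Pe}.

In the remaining cases let $\ell$ be $0$ on a subset $\Pi'\subset\Pi$ and
$1$ on the other simple roots. Let $N$ be a simple module with bounded
multiplicities for the double attached to $\Pi'$. It becomes an
$A^\ell$-module once we choose the eigenvalues of the other $K_j,L_j$ on
one weight space. For a very general choice, $(*)$ applies to
$L_\ell(N)$ and all non-isotropic roots outside $\setZ\Pi'$. The module
$L_\ell(N)$ is spanned by the spaces $x^aN$, where $a$ involves only
letters with $\ell<0$ and the isotropic letters have bounded exponent.
So it is admissible if the non-isotropic positive roots outside
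$\setZ\Pi'$ form a basis of a complement to the span of $C(N)$. The table
lists suitable choices.
\begin{center}
\begin{tabular}{llll}
$\g$ & $\Pi'$ & $N$ & those roots\\ \hline
$\mathfrak{sl}(m)$ & $A_{m-2}$ & one dimensional &
$\varepsilon_1-\varepsilon_j$\\
$\osp(4|2r)$ & $C_r$ & Shale--Weil & $\varepsilon_1\pm\varepsilon_2$\\
$\osp(6|2r)$ & $A_2\times C_r$ & trivial $\otimes$ Shale--Weil &
$\varepsilon_i+\varepsilon_j$, $i<j$\\
$D(2,1;a)$ & $\emptyset$ & one dimensional & the three even ones\\
$F(4)$ & $B_3$ & admissible, as above & the root of $\mathfrak{sl}(2)$
\end{tabular}
\end{center}

\emph{Nonexistence.} For $\mathfrak{sl}(m|r)$ and $\osp(2|2r)$ with
$m,r\geq1$ the non-isotropic roots do not span $Q_\setR$. So there is no
torsion free module, by Proposition~\ref{prop:cone}. Every other $\g$
outside the list has a Dynkin diagram with an even subdiagram of type
$D_4$, $F_4$ or $G_2$. By Lemma~\ref{lem:pair} the $E_i,F_i$ of this
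subdiagram act bijectively on a torsion free module. Restrict to the
weights in one coset of its root lattice and take a minimal nonzero
submodule. Rescaling so that $K_iL_i=1$, we get a torsion free module
for an ordinary quantum group of one of these three types, with a
transcendental parameter that we again call $q$. These are excluded
in~\cite{FL}. We include a short argument in our conventions.

By Theorem~\ref{thm:hw} and the braid group action there would be an
admissible highest weight module $L(\lambda)$ for the standard positive
roots $\Phi^+$. Let $\Phi_\lambda$ be the root system of those $\beta$
with $\lambda(K_\beta)\in\pm q_\beta^{\setZ}$, and let $W_\lambda$ be its
Weyl group. By the Jantzen sum formula~\cite[Section~4.1]{Jo} the
character of $L(\lambda)$ is, up to a shift,
\[ P\Big/\prod_{\beta\in\Phi^+}(1-e^{-\beta}),\qquad
P=\sum_{w\in W_\lambda}c_we^{w\nu}. \]
Here $\nu\in Q\otimes\setQ$ is obtained from $q^\rho\lambda$ by applying
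a homomorphism $\setC^*\to\setQ$ with $q\mapsto1$. As the multiplicities
are bounded, the character is $O(t^{-n})$ along a dominant regular ray
as $t\to0$. So the function $P$ vanishes to order at least $|\Phi^+|-n$
at the origin. It is an eigenfunction of the $W_\lambda$-invariant
differential operators with constant coefficients. Hence its lowest
Taylor term is $W_\lambda$-harmonic and has degree at most
$|\Phi_\lambda^+|$.

In types $D_4$, $F_4$, $G_2$ we have $|\Phi^+|-n=8,20,4$, while a proper
root subsystem has at most $6,16,3$ positive roots. So $\lambda$ is
integral up to signs. By~\cite[Corollary~6.3]{AM}, $L(\lambda)$ then has
the character of a simple highest weight module for the Lie algebra. But
infinite dimensional simple modules with bounded multiplicities exist
only for simple Lie algebras of types $A$ and $C$~\cite{BBL}.
\end{proof}

\end{document}
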